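\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\mathbb C}

\begin{document}
\baselineskip=14.5pt
\title{The degree of the inverse potential problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recovering a simply connected quadrature domain from its exterior potential amounts to solving a system of algebraic equations. We count the complex solutions in three classical cases. For polynomial images of the disc of degree $n$, there are $\frac{n+1}{2}\binom{2n-2}{n-1}$ solutions. A parallel formula holds for exterior harmonic moments, and gives the exact algebraic degree of the planar two-matrix model. In both cases the Galois group is the full symmetric group. For the potential of $n$ point masses, the answer is a weighted count of trees. We end with a conjecture for arbitrary quadrature identities.
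\end{abstract}
\maketitle
\vskip.3in

\noindent{\bf Harmonic moments.} The logarithmic potential of a bounded domain $\Omega\subset\C$ of unit density is encoded near infinity by the harmonic moments
$$t_i=\frac1\pi\int_\Omega w^i\,dA(w)\,,\qquad i\geq 0\,.$$
The inverse potential problem asks which domains have given moments. The solution is unique among domains which are star-shaped about a common point \cite{N}, but not among Jordan domains \cite{S}.

The problem becomes algebraic when $\Omega$ is the conformal image of the unit disc under a polynomial $f$ of degree $n$ with $f(0)=0$. Let $g(z)=\overline{f(1/\bar z)}$. The moments $t_i$ and their conjugates $s_i$ vanish for $i\ge n$, and Stokes' theorem gives
\begin{equation}\label{rich}
t_i=\Res_{z=0}\, f^i g\,df\,,\qquad s_i=\Res_{z=\infty}\, g^i f\,dg\,,\qquad 0\le i\le n-1\,.
\end{equation}
These are the equations by which Richardson \cite{R} integrated the Hele-Shaw flow, see also \cite{VE}.

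The local theory of \eqref{rich} is well understood. Ullemar \cite{U} studied uniqueness in low degree and conjectured a formula for the Jacobian, which was proved and extended in \cite{KT}, \cite{GT}. We address the global question of the number of solutions, for which we know of no earlier formula. We regard $f$ and $g$ as independent polynomials in $z$ and $1/z$ without constant term, and identify solutions related by $z\mapsto cz$. The identity $s_0=t_0$ always holds.

\begin{theorem}\label{int}
Let $n\geq 2$. Whenever $t_0\,t_{n-1}\,s_{n-1}\neq0$, the system \eqref{rich} has exactly
$$\frac{n+1}{2}\binom{2n-2}{n-1}$$
complex solutions, counted with multiplicity. In particular, at most this many polynomial domains of degree $n$ have the same harmonic moments.
\end{theorem}

\noindent The first values are $3,\,12,\,50,\,210$.\footnote{We do not claim that the bounds on the number of domains, here or in Theorem \ref{pts}, are attained.}

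\vspace{10pt}
\noindent{\bf Exterior moments.} Theorem \ref{int} is best proved together with its exterior analogue. Fix a sign $\sigma=\pm1$ and integers $M,N\geq1$ with
$$\kappa=1+\frac\sigma M+\frac\sigma N>0\,.$$
For $\sigma=-1$, this says that $M,N\geq 2$ are not both equal to $2$. Consider pairs
$$f=z^\sigma A(z)\,,\quad g=z^{-\sigma}B(1/z)\,,\qquad A=\sum_{j=0}^N a_jz^j\,,\quad B=\sum_{j=0}^M b_jz^j\,,$$
with $a_0b_0\neq 0$. Their moments are defined by the expansions
\begin{equation}\label{mom}
fg=\sum_{i=0}^M t_i\,f^{-\sigma i}+O(z)\ \text{ at } 0\,,\qquad
fg=\sum_{i=0}^N s_i\,g^{-\sigma i}+O(1/z)\ \text{ at }\infty\,.
\end{equation}
Equivalently, $t_i=\sigma\Res_0 f^{\sigma i}g\,df$ and $s_i=\sigma\Res_\infty g^{\sigma i}f\,dg$. In particular,
\begin{equation}\label{area}
t_0=s_0=\sum_{j\geq 0}(1+\sigma j)\,a_jb_j\,.
\end{equation}
Let $X$ be the space of pairs modulo $z\mapsto cz$. The moments define a map
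$$\mathsf m=(t_0,\ldots,t_M,s_1,\ldots,s_N):X\to\C^{M+N+1}\,.$$

For $\sigma=-1$, we obtain the exterior harmonic moments of \cite{WZ}, up to normalization. The equations are then also those of the genus $0$ solutions of the two-matrix model with potentials of degrees $M$ and $N$, see \cite{DKK}.

\begin{theorem}\label{main}
The map $\mathsf m$ is finite and flat over $Z=\{t_0\,t_M\,s_N\neq0\}$, of degree
\begin{eqnarray*}
D&=&\left(\frac{MN}{M+N}+1\right)\binom{M+N}{M}\qquad\quad\ \text{if }\sigma=1\,,\\
D&=&\left(\frac{MN}{M+N}-1\right)\binom{M+N}{M}+1\qquad\text{if }\sigma=-1\,.
\end{eqnarray*}
\end{theorem}

Theorem \ref{int} is the case $\sigma=1$, $M=N=n-1$. The condition $a_0b_0\neq0$ is automatic there, since $t_{n-1}=a_0^nb_{n-1}$ and $s_{n-1}=b_0^na_{n-1}$.

\vskip.1in
\noindent{\it Proof of Theorem \ref{main}.} We let the area $t_0$ tend to infinity. The solutions then split into two halves, each described by the vanishing of consecutive coefficients of a power of a polynomial.

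The quotient $X=\C^\star\times\C^N\times\C^M$ has coordinates
$$R=a_0b_0\,,\qquad x_j=\frac{a_j}{a_0^{1+\sigma j}}\,,\qquad y_j=\frac{b_j}{b_0^{1+\sigma j}}\,,\qquad j\ge1\,.$$
We usually represent its points by pairs with $a_0=1$, so that $a_j=x_j$ and $b_j=R^{1+\sigma j}y_j$. The substitution $z\mapsto 1/z$ gives a symmetry exchanging $(f,x,t,M)$ and $(g,y,s,N)$. After division by $A$ and $B$, the expansions \eqref{mom} read
\begin{equation}\label{coef}
b_j=\sum_{i=j}^M t_i\,[z^{i-j}]A^{-\sigma i-1}\,,\qquad
a_j=\sum_{i=j}^N s_i\,[z^{i-j}]B^{-\sigma i-1}\,.
\end{equation}
These relations are triangular in the moments. The fibers of $\mathsf m$ are therefore cut out, as schemes, by \eqref{area} and by \eqref{coef} for $j\geq1$.

\begin{lemma}\label{gap}
Let $F\in\C[z]$ have degree $k\geq1$ and constant term $1$. Then
$$[z^{M-j}]\,F^{-\sigma M-1}\neq0\quad\text{for some }\ 1\le j\le\min(k,M)\,.$$
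\end{lemma}

\proof If $k\geq M$, take $j=M$. Let $k<M$, and put $\gamma=-\sigma M-1$. The series $G=F^\gamma$ satisfies $FG'=\gamma F'G$, so each coefficient of positive degree is a linear combination of the preceding $k$. If the lemma failed, $G$ would be a polynomial of degree less than $M-k$. For $\sigma=1$, the exponent $\gamma$ is negative and $G$ is not a polynomial. For $\sigma=-1$, it has degree $k(M-1)\geq M-k$. \qed

\vskip.1in
Let $K$ be the field of complex Puiseux series, with its nonarchimedean absolute value. For a $K$-point of $X$, set
$$U=\max_{j\ge1}|x_j|^{1/j}\,,\qquad V=\max_{j\ge1}|y_j|^{1/j}\,,\qquad \tau=|t_0|\,.$$

\begin{lemma}\label{newton}
Assume $|t_M|=|s_N|=1$, $\,|t_i|,|s_i|\leq1$ for $i\geq1$, and $\tau\geq1$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\tau=|R|=U=V=1$.
\item[(ii)] $\tau>1$, $\ \sigma=1$, $\ |R|=\tau$, $\ U=\tau^{-1-1/N}$, $\ V=\tau^{-1-1/M}$.
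\item[(iii)] $\tau>1$, and there is an integer $1\le k\le\min(M,N)$ with $k+\sigma>0$ such that
$$|R|=\tau^{1-\frac{k\kappa}{k+\sigma}}\,,\qquad U=\tau^{1/M}\,,\qquad V=\tau^{1/N}\,.$$
\end{itemize}
\end{lemma}

\proof Take $a_0=1$. Since $t_Ms_N\neq0$, we have $a_Nb_M\neq0$. The smallest root of $A(z)$ and the largest root of $B(1/z)$ have absolute values
$$\rho=U^{-1}\,,\qquad\rho'=|R|^\sigma V\,.$$
Put $L=\rho'/\rho=|R|^\sigma UV$, and consider the product of Gauss norms
$$\varphi(r)=\Big(\max_j|a_j|r^j\Big)\cdot\Big(\max_j|b_j|r^{-j}\Big)\,.$$
The logarithm of each factor is convex in $\log r$. By \eqref{area}, $\varphi(r)\geq\tau$ for all $r$.

For $r\leq\rho$, the coefficient of $z^l$ in any integer power of $A$ has absolute value at most $r^{-l}$. Using \eqref{coef} and $b_M=t_M$, we obtain
\begin{equation}\label{est}
r^{-M}\leq\max_{j\geq1}|b_j|r^{-j}\leq\max(r^{-M},r^{-1})\qquad\text{for } r\le\rho\,.
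\end{equation}
Hence, if the middle term is at least $1$, it equals $r^{-M}$.

Suppose first that $L<1$. Since $|a_jb_j|\leq|R|L^j$, equation \eqref{area} gives $|R|=\tau$. At $r=\rho'$, the middle term of \eqref{est} is $|b_0|=\tau$, so $\rho'=\tau^{-1/M}$. Thus $V=\tau^{-\sigma-1/M}$, and by symmetry $U=\tau^{-\sigma-1/N}$. Now $L=\tau^{-\sigma\kappa}<1$ forces $\sigma=1$ and $\tau>1$. This is case (ii).

Suppose from now on that $L\geq1$. At $r=\rho$, the middle term of \eqref{est} is $\varphi(\rho)\geq1$. By \eqref{est} and symmetry,
$$\varphi(\rho)=U^M\geq1\,,\qquad\varphi(\rho')=V^N\geq1\,.$$

We claim that $\varphi$ is constant on $[\rho,\rho']$. If $U=V=1$, this follows from convexity and the bound $\varphi\geq1$. Otherwise, we may assume $U>1$. Choose $c\in K$ with $|c|=\rho<1$. The polynomial $A(cz)$ reduces modulo the maximal ideal to a polynomial $F$ of some degree $k\geq1$. By \eqref{coef}, for $j\geq 1$, the element $c^{M-j}b_j/t_M$ reduces to $[z^{M-j}]F^{-\sigma M-1}$. Lemma \ref{gap} provides $j\leq k$ with $|b_j|\rho^{-j}=U^M$. Consequently,
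$$\varphi(r)\geq|a_kb_j|\,r^{k-j}\geq\varphi(\rho)\qquad\text{for }r\geq\rho\,.$$
In particular $V>1$, so by symmetry $\varphi(r)\geq\varphi(\rho')$ for $r\leq\rho'$. The two inequalities and convexity prove the claim.

Write $\Phi\geq\tau$ for the constant value, so that $U=\Phi^{1/M}$ and $V=\Phi^{1/N}$. If $L=1$, then $\Phi=|R|$ and $1=L=\Phi^{\sigma\kappa}$. This is case (i).

If $L>1$, the logarithms of both factors of $\varphi$ are affine on the interval, being convex with constant sum. Each maximum is then attained by a single term for $\rho<r<\rho'$, and the two terms have the same index $k\geq1$. Hence
$$\Phi=|a_kb_k|=|R|L^k\,,\qquad |a_jb_j|<\Phi\quad\text{for }j\neq k\,.$$
Substituting into $L=|R|^\sigma UV$ gives $L^{k+\sigma}=\Phi^\kappa$. If $k+\sigma=0$, then $\Phi=1$ and the term $a_kb_k$ is absent from \eqref{area}, contradicting $\tau\geq1$. Thus $k+\sigma>0$ and $\tau=\Phi>1$. This is case (iii). \qed

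\vskip.1in
By case (i) and the valuative criterion, $\mathsf m$ is proper over $Z$. A proper map of nonsingular affine varieties of the same dimension is finite and flat. The degree is therefore the length of any fiber over $Z$. We use the $K$-point given by
$$t_M=s_N=1\,,\qquad t_0=T\,,\qquad |T|=\tau>1\,,$$
with all other moments zero. Define the polynomials
$$P_l(x)=[z^l]\Big(1+\sum_{j\ge1} x_jz^j\Big)^{-\sigma M-1},\qquad
Q_l(y)=[z^l]\Big(1+\sum_{j\ge1} y_jz^j\Big)^{-\sigma N-1}.$$
They are homogeneous of weight $l$ when $x_j,y_j$ have weight $j$. With $x_0=y_0=1$, the equations of the fiber are
\begin{gather*}
R^{1+\sigma j}y_j=P_{M-j}(x)\quad(1\le j\le M)\,,\qquad
R^{1+\sigma j}x_j=Q_{N-j}(y)\quad(1\le j\le N)\,,\\
\sum_{j\geq0}(1+\sigma j)R^{1+\sigma j}x_jy_j=T\,.
\end{gather*}
We say a solution has type $0$ in case (ii), and type $k$ in case (iii). The type is determined by $|R|$. Fix $\mu,\nu\in K$ with $\mu^M=\nu^N=T$.

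To count the solutions of type $k\geq1$, choose $\epsilon$ with $\epsilon^{-(k+\sigma)}=T(\mu\nu)^\sigma$. Then $|\epsilon|<1$. After the change of variables
$$R=T\epsilon^k r\,,\qquad x_j=\mu^j\xi_j\,,\qquad y_j=\nu^j\eta_j\,,$$
these are exactly the solutions with $|r|=1$ and $|\xi_j|,|\eta_j|\leq1$. The first group of equations becomes
\begin{eqnarray*}
P_{M-j}(\xi)&=&\epsilon^{k-j}r^{1+\sigma j}\eta_j\qquad\ \ \text{for } j\leq k\,,\\
r^{1+\sigma j}\eta_j&=&\epsilon^{j-k}P_{M-j}(\xi)\qquad\text{for } j>k\,,
\end{eqnarray*}
and the second group is symmetric. Modulo these, the last equation becomes
$$\sum_{j\leq k}(1+\sigma j)\,\epsilon^{k-j}r^{1+\sigma j}\xi_j\eta_j
+\sum_{k<j\le\min(M,N)}(1+\sigma j)\,\xi_jP_{M-j}(\xi)=1\,.$$

Set $\epsilon=0$ and write $e=1+\sigma k\ne0$. The variables with index $j>k$ vanish, and the last equation is $e\,r^e\xi_k\eta_k=1$. Using it, we separate the other equations into
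\begin{equation}\label{half}
P_{M-1}(\xi)=\cdots=P_{M-k+1}(\xi)=0\,,\qquad e\,\xi_kP_{M-k}(\xi)=1\,,
\end{equation}
in the unknowns $\xi_1,\ldots,\xi_k$, and the analogous system for $\eta$.

The $k$ left hand sides of \eqref{half} have no common zero except the origin. Indeed, Lemma \ref{gap} applies to $F=1+\sum\xi_jz^j$, which has degree $k$ if $\xi_k\neq0$ and smaller degree otherwise. By the weighted B\'ezout theorem, \eqref{half} defines a scheme of length
$$\frac{(M-1)\cdots(M-k+1)\cdot M}{k!}=\binom Mk\,.$$
The equation for $r$ is \'etale of degree $|e|=k+\sigma$.

The rescaled system has as many equations as unknowns and is finite at $\epsilon=0$. It is therefore flat over the $\epsilon$-line along that fiber. By Hensel's lemma, the solutions of type $k$ have total multiplicity
\begin{equation}\label{typek}
(k+\sigma)\binom Mk\binom Nk\,.
\end{equation}

For type $0$, where $\sigma=1$, we set instead
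$$\epsilon=(T\mu\nu)^{-1},\quad R=Tr\,,\quad x_j=(T\nu)^{-j}\xi_j\,,\quad y_j=(T\mu)^{-j}\eta_j\,.$$
The equations become
\begin{gather*}
r^{1+j}\eta_j=\epsilon^{M-j}P_{M-j}(\xi)\,,\qquad r^{1+j}\xi_j=\epsilon^{N-j}Q_{N-j}(\eta)\,,\\
\sum_{j\ge0}(1+j)\,\epsilon^jr^{1+j}\xi_j\eta_j=1\,.
\end{gather*}
At $\epsilon=0$, they define one reduced point. Hence \eqref{typek} holds for type $0$ as well.

Finally, the sum of \eqref{typek} over all $k\geq0$ is the residue
$$\Res_{z=0}\ z^{-\sigma}\Big(1+\frac1z\Big)^M d\big(z^\sigma(1+z)^N\big)
=N\binom{M+N-1}{M-1}+\sigma\binom{M+N}{M}\,.$$
For $\sigma=1$, this is the stated value of $D$. For $\sigma=-1$, the types $0$ and $1$ do not occur, so we must remove their terms $-1$ and $0$. \qed

\vspace{10pt}
\noindent{\bf Galois groups.} We next determine the monodromy of the solutions, by the method of transpositions \cite{H}.

\begin{theorem}\label{gal}
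The Galois group of $\mathsf m$ is the symmetric group $\mathfrak S_D$. In particular, for $n\geq3$, the general system \eqref{rich} cannot be solved by radicals.
\end{theorem}

\noindent{\it Proof.} We work over $Z$. The first step recovers the resultant formula for the Jacobian, known for $\sigma=1$ from \cite{KT}, \cite{GT}. Let
$$\widetilde A=\sum(j+\sigma)a_jz^j\,,\qquad\widetilde B=\sum(j+\sigma)b_jz^{-j}\,.$$
To a tangent vector $(\dot f,\dot g)$, attach the form
\begin{equation}\label{syl}
\dot g\,df-\dot f\,dg=\Big(\dot B(1/z)\,\widetilde A+\dot A(z)\,\widetilde B\Big)\frac{dz}z\,.
\end{equation}
Differentiating \eqref{mom} determines the polar parts of this form at $0$ and $\infty$. Therefore, it also equals
\begin{equation}\label{polar}
\sigma\Big(\dot t_0\,\frac{dz}z-\sum_{i=1}^M\frac{\dot t_i}i\,dF_i+\sum_{i=1}^N\frac{\dot s_i}i\,dG_i\Big)\,,
\end{equation}
where $F_i$ is the polar part of $f^{-\sigma i}$ at $0$, and $G_i$ is the polar part of $g^{-\sigma i}$ at $\infty$. The map from the moment variations to the coefficients of \eqref{polar} is invertible.

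On the slice $a_0=1$, the lowest coefficient of \eqref{syl} is $\sigma\dot b_M$. For $\dot b_M=0$, the map \eqref{syl} is the Sylvester map of $\widetilde A$ and $z^M\widetilde B$. The Jacobian of $\mathsf m$ is thus a unit times their resultant.

Let $\Delta$ be the ramification divisor. Scaling a common root to $z=1$ exhibits $\Delta$ as the image of an open subset of a linear space, so $\Delta$ is irreducible. At a general point of $\Delta$, the roots of $\widetilde A$ are simple, as the example $z^N-1$ shows. Only one of them is a root of $\widetilde B$. Indeed, the monomials available in $\widetilde B$ separate the points of $\C^\star$, if for $\sigma=-1$ we use the symmetry to arrange $M\geq3$. Varying $b_0$, we see that the resultant vanishes simply along $\Delta$. The ramification index is therefore $2$.

Next, $\Delta\to\mathsf m(\Delta)$ is birational. To see this, take a general point of $\Delta$ and scale the common root to $1$. The image of $d\mathsf m$ is the tangent hyperplane of $\mathsf m(\Delta)$. It is defined by the vanishing of \eqref{polar} at $z=1$, so it determines all $F_i'(1)$ and $G_i'(1)$. Now $F_1'(1)=-a_0^{-\sigma}$, while for $i\geq2$,
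$$F_i'(1)=\sigma i\,a_0^{-\sigma i-1}a_{i-1}+(\text{a function of }a_0,\ldots,a_{i-2})\,.$$
We recover $a_0,\ldots,a_{M-1}$, and then $b_1,\ldots,b_M$ from \eqref{coef}. By symmetry, we recover the entire pair. The local monodromy around $\mathsf m(\Delta)$ is thus a transposition.

The monodromy group is transitive since $X$ is irreducible. Let $H$ be the normal subgroup generated by these transpositions. The orbits of $H$ define an intermediate covering, which extends to a connected unramified covering of
$$Z\simeq(\C^\star)^3\times\C^{M+N-2}\,.$$
If this covering were nontrivial, some monomial $t_0^\alpha t_M^\beta s_N^\gamma$ would be a $p$-th power in $\C(X)$, for a prime $p$ not dividing all three exponents. This is impossible: on the slice $a_0=1$, each of
$$t_0=b_0+\sum_{j\ge1}(1+\sigma j)a_jb_j\,,\qquad t_M=b_M\,,\qquad s_N=a_Nb_0^{1+\sigma N}$$
vanishes simply along a prime divisor of $X$ on which the other two do not vanish identically. Hence $H$ is transitive. A transitive group generated by transpositions is the full symmetric group. \qed

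\vskip.1in
\noindent{\bf Remark.} Let $\sigma=-1$ and $a_0=1$. By iteration, the equations \eqref{coef} for $b_0,\ldots,b_M$ and $a_1,\ldots,a_N$ have a unique solution in
$$\mathbb Z[t_0][[t_1,\ldots,t_M,s_1,\ldots,s_N]]\,.$$
Up to normalization, these algebraic series parametrize the generating functions of bipartite planar maps with vertex degrees bounded by $M$ and $N$, see \cite{BS}. We can now conclude that {\it the series $R=b_0$ has degree exactly
$$\left(\frac{MN}{M+N}-1\right)\binom{M+N}{M}+1$$
over the field of rational functions in the weights.}

By Theorem \ref{gal}, there are no intermediate fields, so we need only check that $R$ is not rational. If it were, it would be regular on $Z$ by finiteness. Take $T$ to be the inverse of the Puiseux variable. Then $|R|$ would be the same integer power of $\tau$ for all solutions. For type $2$, the exponent is $1-2\kappa\in(-1,1)$. It vanishes only if $\frac1M+\frac1N=\frac12$. In that case type $3$ also occurs, with a different exponent.

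\vspace{10pt}
\noindent{\bf Point masses.} A polynomial domain has the exterior potential of a single multipole. At the other extreme are the domains with the potential of $n$ point masses. They satisfy
\begin{equation}\label{quad}
\frac1\pi\int_\Omega\phi\,dA=\sum_{i=1}^n c_i\,\phi(\alpha_i)
\end{equation}
for all integrable holomorphic functions $\phi$, with distinct nodes $\alpha_i\in\Omega$ and nonzero weights $c_i$.

Let $\Omega$ be bounded and simply connected. By \cite{AS}, its Riemann map $f$ is rational of degree $n$, and $g(z)=\overline{f(1/\bar z)}$ has simple poles exactly at the preimages $p_i$ of the nodes in the disc. Let $q_i$ be the reflected points, which are the poles of $f$. Then
\begin{equation}\label{pm}
f(p_i)=\alpha_i\,,\quad \Res_{p_i}g\,df=c_i\,,\qquad g(q_i)=\beta_i\,,\quad\Res_{q_i}f\,dg=d_i\,,
\end{equation}
where $\beta_i=\bar\alpha_i$ and $d_i=\bar c_i$.

We complexify as before. The unknowns are $2n$ distinct points $p_i,q_i\in\mathbb P^1$ and rational functions $g,f$ with polar divisors $\sum p_i$, $\sum q_i$, modulo $\mathrm{PGL}_2$. The data satisfy $\sum c_i=\sum d_i$ by the residue theorem. Both unknowns and data form nonsingular irreducible varieties of dimension $4n-1$.

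A {\it flow tree} is a tree on the vertices $1,\ldots,2n$ with positive integer weights $k_e$ on its edges, subject to the following condition. Direct each edge towards its larger endpoint, and let $\operatorname{div}(v)$ be the outgoing minus the incoming weight at $v$. We require
$$\operatorname{div}(v)\in\{0,1\}\ \text{ for }v\leq n\,,\qquad\operatorname{div}(v)\in\{0,-1\}\ \text{ for }v>n\,.$$
These trees, and the degeneration which produces them, are variants of the floor diagrams of Brugall\'e and Mikhalkin \cite{BM}.

\begin{theorem}\label{pts}
For general data, the number of solutions of \eqref{pm} is
$$D_n=\sum_{\text{\rm flow trees}}\ \prod_e k_e\,.$$
For arbitrary data, at most $D_n$ bounded simply connected domains without boundary cusps satisfy \eqref{quad}.
\end{theorem}

\noindent Equivalently, $D_n$ is the constant term, in the region $|u_1|<\cdots<|u_{2n}|$, of
$$\prod_{v\le n}\Big(1+\frac1{u_v}\Big)\ \prod_{v>n}(1+u_v)\ \sum_{\text{trees}}\ \prod_{\text{edges }vw}\frac{u_vu_w}{(u_v-u_w)^2}\,.$$
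The first values are $D_1=1$, $D_2=5$, $D_3=165$.

\vskip.1in
\noindent{\it Proof of Theorem \ref{pts}.} Label the points $p_1,\ldots,p_n,q_1,\ldots,q_n$ by $v=1,\ldots,2n$, and put
\begin{eqnarray*}
(\lambda_v)&=&(\alpha_1,\ldots,\alpha_n,\beta_1^{-1},\ldots,\beta_n^{-1})\,,\\
(\gamma_v)&=&(c_1,\ldots,c_n,-d_1,\ldots,-d_n)\,.
\end{eqnarray*}
The function $h=fg$ has simple poles at the $2n$ points. The form $g\,df=h\,d\log f$ has residues $\gamma_v$ there. The number $\lambda_v$ is the value at the pole of $f$ for $v\leq n$, and of $f/h$ for $v>n$. The zero divisor of $f$ is contained in that of $h$.

Fix a very general $\gamma$, so that $\sum\gamma_v=0$ is the only rational linear relation among its entries. Write $\gamma(I)=\sum_{v\in I}\gamma_v$. We count solutions along a sequence of general data with
$$\lambda_v/\lambda_{v+1}\to0\qquad\text{for all }v\,.$$

\vskip.05in
\noindent{\it Step 1: limits of solutions.} Take a sequence of solutions. We pass to subsequences freely. If the finite critical values of $h$ are bounded, let $\tau=1$. Otherwise, let $\tau\to\infty$ be their largest modulus. We may assume that the critical values of $u=h/\tau$ converge. Let $\Sigma\subset\C$ consist of their limits and $0$. We may also assume that, outside small discs around $\Sigma$, the maps $u$ are restrictions of one fixed unramified covering of $\mathbb P^1\smallsetminus\Sigma$.

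On each component of this covering, divide $f$ by its value at a base point. Away from the poles, the resulting functions have no zeros and take each value at most $n$ times. By Montel's theorem, they form a normal family. A limit has no zeros, and is constant or at most $n$ to $1$, so it is meromorphic at the punctures. By the maximum principle, the convergence extends across the poles $v\leq n$, with nonzero limit. The same holds for $f/u$ across the poles $v>n$.

The normalizing constant of a component containing the pole $v$ is therefore comparable to $\lambda'_v$, where $\lambda'_v=\lambda_v$ for $v\leq n$ and $\lambda_v'=\tau\lambda_v$ for $v>n$. Since $\lambda'_v/\lambda'_{v+1}\to0$, each component contains only one pole. The covering thus consists of $2n$ separate sheets. On the sheet $v$,
\begin{equation}\label{sheet}
\frac f{\lambda_v'}\ \longrightarrow\ \prod_{m\in\Sigma}(u-m)^{k_{v,m}}\,,\qquad
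\sum_m k_{v,m}=\begin{cases}0&v\leq n\,,\\1&v>n\,.\end{cases}
\end{equation}

Consider a component $W$ of the preimage of the disc around $m\in\Sigma$. If $W$ has one boundary circle, it maps isomorphically onto the disc. Otherwise, we call $W$ a junction. Since the source has genus $0$, the incidence graph of sheets and junctions is a tree. The boundary circle of a junction on the sheet $v$ separates the poles into two nonempty sets. If $I$ is the set on the side of $W$, integration of $g\,df$ over the circle gives
\begin{equation}\label{period}
\gamma(I)/\tau\ \longrightarrow\ m\,k_{v,m}\,.
\end{equation}

Suppose $\tau\to\infty$. There is a junction $W$ over a point with $|m|=1$. By \eqref{period}, the function $f$ has winding number zero on every boundary circle of $W$. Its modulus has different orders of magnitude on different circles. Since $W$ is connected, $f$ takes in $W$ a value $a$ of intermediate order. But $f-a$ then has winding number zero on every boundary circle, contradicting the argument principle. Hence $\tau=1$.

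Now \eqref{period} reads $\gamma(I)=m\,k_{v,m}$. Since $\gamma(I)\ne0$, there are no junctions over $0$. A junction with three or more boundary circles would give a new rational relation among the $\gamma_v$. Each junction is thus an annulus of degree $2$ joining two sheets $v<w$. We regard it as an edge $e$ of a tree $\Gamma$ on $1,\ldots,2n$. The argument principle, applied to $f$ and to $f-a$ as above, gives
$$k_e:=k_{w,m}=-k_{v,m}>0\,.$$
The remaining exponents in \eqref{sheet} vanish, except for $k_{v,0}\in\{0,1\}$. By \eqref{sheet}, $\Gamma$ is a flow tree, and its weights determine the $k_{v,0}$. The two critical values on the annulus $e$ tend to
$$m_e=\gamma(I_e)/k_e\,,$$
where $I_e$ is the component of $\Gamma\smallsetminus e$ containing the smaller endpoint of $e$. By the choice of $\gamma$, the points $m_e$ are distinct and nonzero.

\vskip.05in
\noindent{\it Step 2: solutions near a limit.} Fix a flow tree $\Gamma$. Take $2n$ copies of the $h$-line. For each edge $e$ with endpoints $v<w$, replace the discs around $m_e$ on the sheets $v,w$ by the double cover
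$$h=m_e'+\zeta+\zeta'\,,\qquad\zeta\zeta'=\delta_e\,.$$
The labeling is such that $\zeta'=0$ on the sheet $w$ when $\delta_e=0$. We obtain a family of nodal curves of arithmetic genus $0$ over a polydisc, with coordinates $(m_e',\delta_e)$ and center $(m_e,0)$. Its nonsingular members are exactly the covers found in Step 1. Each occurs once, since the critical values are $m_e'\pm2\sqrt{\delta_e}$.

On such a cover, $f$ is determined up to scale. It has simple poles at the points $v>n$, and simple zeros at the points $h=0$ on the $n$ sheets with $k_{v,0}=1$. The function $g=h/f$ then has the required poles. The form $\theta=d\log f$ extends holomorphically over the polydisc, as the unique section of the relative dualizing sheaf with these simple poles and residues. The residues $\gamma_v$ of $h\theta$ are therefore holomorphic in the parameters. When all $\delta_e$ vanish,
$$\gamma(I_e)=k_e\,m_e'\,.$$

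On the annulus $e$, the period of $\theta$ is constant. Expanding in $\zeta$ and $\zeta'$, we find $\theta=k_e\,d\zeta/\zeta+d\psi$, where $\psi$ is holomorphic in $\zeta,\zeta'$ and the parameters. Hence $f$ is proportional to
$$\zeta^{k_e}\exp(\psi)=\delta_e^{k_e}\,(\zeta')^{-k_e}\exp(\psi)\,.$$
Continuing along the two sheets to the poles gives
$$\lambda_v/\lambda_w=\delta_e^{k_e}\cdot(\text{a holomorphic unit})\,.$$

Absorb a root of the unit into $\delta_e$. The functions $(\gamma(I_e),\delta_e)$ are then local coordinates at the center. The equations \eqref{pm} prescribe $\gamma(I_e)$, the small nonzero numbers $\delta_e^{k_e}$, and the scale of $f$. There are exactly $\prod_ek_e$ solutions near the center.

Solutions attached to different flow trees are distinct, since the weighted tree is recovered from $h$ and the winding numbers of $f$. By Step 1, there are no other solutions far along the sequence. The formula for $D_n$ follows.

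\vskip.05in
\noindent{\it Step 3: the bound.} If $\Omega$ has no cusps, $df$ has no zeros on the closed disc, so $df$ and $dg$ have no common zero. Consider a first order deformation preserving \eqref{pm}. Near $p_i$, we have
$$g=\frac{c_i}{f-\alpha_i}+(\text{a holomorphic function of } f)\,,$$
so $\dot g\,df-\dot f\,dg$ is regular there. By symmetry, it is regular at $q_i$, hence zero. Then $\dot f/df=\dot g/dg$ is a holomorphic vector field on $\mathbb P^1$, and the deformation is trivial. Thus $\Omega$ gives an isolated solution.

Different domains give different solutions. Indeed, an antiholomorphic involution exchanging $f$ and $\bar g$ is unique, since an automorphism preserving $f$ and $g$ fixes $p_1$ with derivative $1$. The disc is the side of its fixed circle which contains the $p_i$. Finally, a fiber of a dominant map of nonsingular irreducible varieties of equal dimension has at most as many isolated points as the degree. \qed

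\vspace{10pt}
\noindent{\bf Nodes of higher order.} For arbitrary quadrature identities we have only a conjecture. Suppose there are $r$ nodes, and the identity involves the derivatives of $\phi$ of order less than $n_i$ at the $i$-th node. Let $n=\sum n_i$. The function $g$ now has a pole of order $n_i$ at $p_i$, with prescribed principal part in the coordinate $f-\alpha_i$. The conditions at $q_i$ are symmetric.

Cut each of $\{1,\ldots,n\}$ and $\{n+1,\ldots,2n\}$ into intervals of lengths $n_1,\ldots,n_r$. Call an edge {\it internal} if it joins consecutive vertices of the same interval.

\begin{conjecture}\label{conj}
For general data, the number of complex solutions is
$$\sum_\Gamma\ \prod_{e\ \text{\rm not internal}}k_e\,,$$
where $\Gamma$ runs over the flow trees containing all internal edges.
\end{conjecture}

When all $n_i=1$, this is Theorem \ref{pts}. When $r=1$, the underlying tree must be the path $1,2,\ldots,2n$. There are $\binom{n-1}{k-1}^2$ flows on it with middle weight $k$, so the sum is
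$$\sum_{k=1}^nk\binom{n-1}{k-1}^2=\frac{n+1}2\binom{2n-2}{n-1}\,.$$
Conjecture \ref{conj} therefore holds in this case by Theorem \ref{int}.

\begin{thebibliography}{DKK}

\bibitem[AS]{AS} D. Aharonov and H. S. Shapiro, {\it Domains on which analytic functions satisfy quadrature identities}, J. Analyse Math. {\bf 30} (1976), 39--73.

\bibitem[BS]{BS} M. Bousquet-M\'elou and G. Schaeffer, {\it The degree distribution in bipartite planar maps: applications to the Ising model}, arXiv:math/0211070.

\bibitem[BM]{BM} E. Brugall\'e and G. Mikhalkin, {\it Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris {\bf 345} (2007), 329--334.

\bibitem[DKK]{DKK} J.-M. Daul, V. Kazakov, and I. Kostov, {\it Rational theories of 2D gravity from the two-matrix model}, Nuclear Phys. B {\bf 409} (1993), 311--338.

\bibitem[GT]{GT} B. Gustafsson and V. Tkachev, {\it On the Jacobian of the harmonic moment map}, Complex Anal. Oper. Theory {\bf 3} (2009), 399--417.

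\bibitem[H]{H} J. Harris, {\it Galois groups of enumerative problems}, Duke Math. J. {\bf 46} (1979), 685--724.

\bibitem[KT]{KT} O. Kuznetsova and V. Tkachev, {\it Ullemar's formula for the Jacobian of the complex moment mapping}, Complex Var. Theory Appl. {\bf 49} (2004), 55--72.

\bibitem[N]{N} P. S. Novikov, {\it Sur le probl\`eme inverse du potentiel}, Dokl. Akad. Nauk SSSR {\bf 18} (1938), 165--168.

\bibitem[R]{R} S. Richardson, {\it Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech. {\bf 56} (1972), 609--618.

\bibitem[S]{S} M. Sakai, {\it A moment problem on Jordan domains}, Proc. Amer. Math. Soc. {\bf 70} (1978), 35--38.

\bibitem[U]{U} C. Ullemar, {\it Uniqueness theorem for domains satisfying a quadrature identity for analytic functions}, TRITA-MAT-1980-37, Royal Institute of Technology, Stockholm, 1980.

\bibitem[VE]{VE} A. Varchenko and P. Etingof, {\it Why the boundary of a round drop becomes a curve of order four}, University Lecture Series {\bf 3}, Amer. Math. Soc., 1992.

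\bibitem[WZ]{WZ} P. Wiegmann and A. Zabrodin, {\it Conformal maps and integrable hierarchies}, Comm. Math. Phys. {\bf 213} (2000), 523--538.

\end{thebibliography}

\end{document}
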